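\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
  \newtheorem{definition}{Definition}[section]
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{example}{Example}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LX}{\mathcal{L}(\X)}
\newcommand{\uE}{\overline{E}{}}
\newcommand{\uT}{\overline{\mathrm{T}}{}}
\newcommand{\lT}{\underline{\mathrm{T}}{}}
\newcommand{\ind}[1]{I_{#1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Imprecise Markov chains and a single estimate]
{Imprecise Markov chains: limit behaviour from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regularly absorbing imprecise Markov chain forgets its initial model: the
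upper expectation for its state at time $n$ tends to a limit, and this limit
is its only invariant upper expectation. We give a short proof of this
Perron--Frobenius Theorem of De Cooman, Hermans and Quaeghebeur. One two-sided
inequality shows that a fixed number of transitions shrinks the range of every
function by a fixed factor. The proof needs no subsequences, no periodic
points and no analysis of communication classes, and it gives an explicit
error bound.
\end{abstract}
\maketitle

\section{Introduction}
If the transition probabilities of a finite Markov chain are only known to lie
in given sets, then the best upper bounds on its expectations are found by
iterating a non-linear operator. It is natural to ask when these bounds lose
their dependence on the initial state.

Hartfiel \cite{hartfiel} and \v{S}kulj \cite{skulj} gave sufficient conditions
in terms of sets of transition matrices. De Cooman, Hermans and Quaeghebeur
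\cite[Theorem~5.1]{source} showed that it is enough for the chain to be
\emph{regularly absorbing}, and Hermans and De Cooman \cite{hermans} found
that this condition is also necessary. Our aim is a simpler proof of the
theorem in \cite{source}, with the same hypothesis and the full conclusion.

We first recall the classical argument that serves as our model.
Section~\ref{sec:chains} contains the definitions. In
Section~\ref{sec:convergence} we state our estimate and the theorem, and
compare the argument with earlier ones. Section~\ref{sec:examples} has two
examples. The two proofs are in the Appendix, and rely only on
Section~\ref{sec:chains}.

\subsection{The argument for classical Markov chains}\label{sec:classical}
Let $T$ be a transition matrix whose column $x$ has all its entries at least
$\epsilon>0$, and write $\ind{A}$ for the indicator of a set $A$. If
$0\le h\le1$ and $\gamma\coloneqq h(x)$, then
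\[
  \gamma\ind{\{x\}}\le h\le1-(1-\gamma)\ind{\{x\}},
  \quad\text{and so}\quad
  \gamma\epsilon\le Th\le\gamma\epsilon+1-\epsilon.
\]
Whatever $\gamma$ is, the values of $Th$ lie in an interval of length
$1-\epsilon$. This way of proving convergence goes back to Markov and Doeblin;
see \cite[Section~4.1]{kemeny}.

For an imprecise chain there are two obstacles. No single state need be
reachable from the others with positive \emph{lower} probability; only a
certain set of states is. And the time allowed for reaching that set depends
on the starting state. We remove both by letting the function $h$ decide in
which state, and at which time, the level $\gamma$ is read off.

\section{Regularly absorbing imprecise Markov chains}\label{sec:chains}
Let $\X$ be a finite non-empty set of states, and $\LX$ the set of real
functions on $\X$. We identify real numbers with constant functions. An
\emph{upper expectation} is a functional $\uE\colon\LX\to\mathbb{R}$ such
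that, for all $g,h\in\LX$ and $\lambda\ge0$,
\begin{equation}\label{eq:axioms}
  \min h\le\uE(h)\le\max h,\quad
  \uE(g+h)\le\uE(g)+\uE(h),\quad
  \uE(\lambda h)=\lambda\uE(h).
\end{equation}
It is monotone, because $\uE(g)\le\uE(h)+\max(g-h)$. Using this inequality in
both directions also gives $\uE(h+\mu)=\uE(h)+\mu$ for real $\mu$.

A \emph{stationary imprecise Markov chain} is specified by an initial upper
expectation $\uE_1$ and an \emph{upper transition operator}: a map
$\uT\colon\LX\to\LX$ such that $h\mapsto\uT h(x)$ is an upper expectation for
each $x$. If $\uE$ satisfies \eqref{eq:axioms}, then by monotonicity so does
$\uE\circ\uT$. The state at time $n$ is described by the upper expectation
$\uE_n\coloneqq\uE_1\circ\uT^{n-1}$. The \emph{lower transition operator} is
given by $\lT h\coloneqq-\uT(-h)$, so $\lT^nh=-\uT^n(-h)$.

Every power $\uT^n$, $n\ge0$, inherits the properties
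\begin{equation}\label{eq:rules}
  g\le h\Rightarrow\uT^ng\le\uT^nh,
  \qquad
  \uT^n(\lambda h+\mu)=\lambda\uT^nh+\mu
  \quad(\lambda\ge0,\ \mu\in\mathbb{R}).
\end{equation}
In particular, constant bounds on a function survive the application of
$\uT$. So the intervals $J_n(h)\coloneqq[\min\uT^nh,\max\uT^nh]$ are nested:
\begin{equation}\label{eq:nested}
  J_0(h)\supseteq J_1(h)\supseteq J_2(h)\supseteq\cdots
\end{equation}
We write $\osc h\coloneqq\max h-\min h$ for the \emph{oscillation} of $h$.

The hypothesis of the theorem is that of \cite[Definition~4.1]{source}.

\begin{definition}[Regularly absorbing]\label{def:absorbing}
Let $\R$ consist of the states $x$ for which $\min\uT^n\ind{\{x\}}>0$ for all
sufficiently large $n$. The chain is \emph{regularly absorbing} if $\R$ is
non-empty and each $y\in\X\setminus\R$ has an \emph{absorption time}
$k_y\ge1$, meaning that $\lT^{k_y}\ind{\R}(y)>0$.
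\end{definition}

For such a chain, put $k_y\coloneqq0$ for $y\in\R$, and
$s\coloneqq\max_yk_y$. As $\X$ is finite, there are an integer $r\ge1$ and a
number $\epsilon\in(0,1]$ with
\begin{equation}\label{eq:constants}
  \uT^r\ind{\{x\}}\ge\epsilon\ \text{ for all $x\in\R$},
  \qquad
  \lT^{k_y}\ind{\R}(y)\ge\epsilon\ \text{ for all $y\in\X$}.
\end{equation}

\section{Convergence for regularly absorbing chains}\label{sec:convergence}
The theorem follows from one estimate.

\begin{proposition}[Contraction]\label{prop:contraction}
For a regularly absorbing chain, with $r$, $s$ and $\epsilon$ as above,
\[
  \osc\uT^{r+s}h\le(1-\epsilon)\osc h\quad\text{for all $h\in\LX$.}
\]
\end{proposition}

\begin{theorem}[Perron--Frobenius Theorem, with Error Bound]\label{theo:main}
Let $\uT$ be the upper transition operator of a regularly absorbing chain.
There is an upper expectation $\uE_\infty$ such that
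$\uE_n(h)\to\uE_\infty(h)$ for every initial upper expectation $\uE_1$ and
every $h\in\LX$. In fact, with $0^0\coloneqq1$,
\begin{equation}\label{eq:rate}
  \lvert\uE_n(h)-\uE_\infty(h)\rvert
  \le(1-\epsilon)^{\lfloor(n-1)/(r+s)\rfloor}\osc h
  \quad\text{for all $n\ge1$.}
\end{equation}
An upper expectation $\uE$ satisfies $\uE\circ\uT=\uE$ if and only if
$\uE=\uE_\infty$.
\end{theorem}

\noindent
Without Eq.~\eqref{eq:rate}, this is \cite[Theorem~5.1]{source}. We now
describe what our proof takes from earlier work, and what it leaves out.

The original proof \cite[Lemmas~A.3--A.5]{source} introduces the limits of the
two endpoints of $J_n(h)$. It shows that $\uT^nh$ tends to the lower limit on
$\R$, and extracts a state and a subsequence along which $\uT^nh$ tends to the
upper one. It then equates the two limits in two separate cases, one of which
needs a calculation with limits inferior and superior. The
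nesting~\eqref{eq:nested}, and each half of our
inequality~\eqref{eq:sandwich}, come from that proof, where the halves serve
in different limit arguments. Our contribution is to apply both to one
suitably chosen iterate, at one level $\gamma$. That level then cancels, and
all the steps just listed become unnecessary.

A second route is to show that all periodic points of $\uT$ are constant. As
we recall it, this is the route of Hermans and De Cooman
\cite{hermans}.\footnote{We have not had the full texts of \cite{hermans},
\cite{skuljhable} and \cite{erreygers} at hand. The results of the first two
are quoted as reported in \cite{debock25} and \cite{lopatatzidis},
respectively.} It rests on the theorem that the bounded orbits of a map on
$\mathbb{R}^d$ that is non-expansive in the supremum norm approach periodic
orbits; see \cite{sine}. Our proof needs neither this theorem nor a
compactness argument in its place.

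\v{S}kulj and Hable \cite{skuljhable} showed that convergence to a unique
limit is equivalent to some power of $\uT$ having \emph{weak coefficient of
ergodicity} less than one, that is, to its contracting the oscillation;
Erreygers and De Bock \cite{erreygers} use this coefficient in continuous
time. So neither the contraction criterion nor the geometric nature of the
convergence is new. Proposition~\ref{prop:contraction} verifies the criterion
straight from Definition~\ref{def:absorbing}, with an explicit constant. It
does not pass through the facts that $\R$ cannot be left and that one
absorption time serves all states, for which see
\cite[Section~3]{debock25}.

Finally, combining estimates for an upper and a lower evolution at a common
reference point is also how Zhao and Zhao \cite[Section~3]{zhao} obtain a
contraction for sublinear Markov semigroups. They start from two Harnack
inequalities at a fixed reference point. A regularly absorbing chain need not
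have such a point, as Example~\ref{ex:contamination} shows, and ours varies
with $h$.

\section{Examples}\label{sec:examples}
These examples explain the two choices made in the proof of
Proposition~\ref{prop:contraction}. The proof does not depend on them.

\begin{example}[No fixed reference state]\label{ex:contamination}
Let $\X$ have at least two elements, let $0<\delta<1$, and take the operator
$\uT h\coloneqq(1-\delta)h+\delta\max h$ of \cite[Example~5.1]{source}. Then
\[
  \uT^nh=(1-\delta)^nh+\bigl(1-(1-\delta)^n\bigr)\max h.
\]
Hence $\lT^n\ind{\{x\}}=(1-\delta)^n\ind{\{x\}}$ is always positive in $x$ and
zero elsewhere, so no state can play the part of $x$ in
Section~\ref{sec:classical}. Yet $\R=\X$, and Eq.~\eqref{eq:constants} holds
with $r=1$, $s=0$ and $\epsilon=\delta$. The limit is $\uE_\infty=\max$. If
$\uE_1$ is evaluation in a state where $h$ is smallest, then
\eqref{eq:rate} is an equality for every $n$.~$\blacklozenge$
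\end{example}

\begin{example}[No common absorption time]
The proof of Proposition~\ref{prop:contraction} works for any operator with
the properties~\eqref{eq:rules}, subadditive or not. On $\X=\{a,b,c\}$,
consider the non-subadditive operator
\[
  \uT h(a)\coloneqq\max\bigl\{h(a),\min\{h(b),h(c)\}\bigr\},
  \qquad\uT h(b)=\uT h(c)\coloneqq h(a).
\]
Here $\uT\ind{\{a\}}=1$ and $\uT\ind{\{b\}}=\uT\ind{\{c\}}=0$, so $\R=\{a\}$.
Also $\lT\ind{\R}=\ind{\{b,c\}}$ and $\lT^n\ind{\R}=0$ for $n\ge2$, so no
$\lT^n\ind{\R}$ is positive everywhere. Still, Eq.~\eqref{eq:constants} holds
with $r=s=\epsilon=1$, and therefore $\uT^2h$ is constant for all $h$. Since
$\uT\ind{\{b,c\}}=\ind{\{a\}}$, both steps are needed.~$\blacklozenge$
\end{example}

\section{Conclusions}
The classical proof by shrinking ranges extends to all regularly absorbing
imprecise Markov chains, once the reference state and time may depend on the
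function. The first condition in Eq.~\eqref{eq:constants} raises the minimum
by at least $\gamma\epsilon$, the second lowers the maximum by at least
$(1-\gamma)\epsilon$, and the sum of these gains does not involve $\gamma$.

De Bock, Erreygers and Persiau \cite{debock25,debock26} have recently
characterised the upper transition operators whose orbits converge to limits
that need not be constant. We do not know whether that result has an equally
short proof.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
By Eq.~\eqref{eq:rules}, it suffices to show that
$\osc\uT^{r+s}h\le1-\epsilon$ when $0\le h\le1$. Let $y$ be a state where
$\uT^sh$ is largest, and put $g\coloneqq\uT^{s-k_y}h$. Let $\gamma$ be the
largest value of $g$ on $\R$, attained in $x\in\R$. Since $0\le g\le1$,
\begin{equation}\label{eq:sandwich}
  \gamma\ind{\{x\}}\le g\le1-(1-\gamma)\ind{\R}.
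\end{equation}
Apply $\uT^r$ to the first inequality and $\uT^{k_y}$ to the second. By
Eqs.~\eqref{eq:rules} and~\eqref{eq:constants},
\begin{gather*}
  \uT^{r+s-k_y}h=\uT^rg\ge\gamma\,\uT^r\ind{\{x\}}\ge\gamma\epsilon,\\
  \max\uT^sh=\uT^{k_y}g(y)\le1-(1-\gamma)\,\lT^{k_y}\ind{\R}(y)
  \le\gamma\epsilon+1-\epsilon.
\end{gather*}
By Eq.~\eqref{eq:nested}, both bounds persist for later iterates, so
$\gamma\epsilon\le\uT^{r+s}h\le\gamma\epsilon+1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:contraction}, the nested intervals $J_n(h)$ have
length at most $(1-\epsilon)^{\lfloor n/(r+s)\rfloor}\osc h$. They therefore
have exactly one common point, which we call $\uE_\infty(h)$. For any $\uE_1$,
the number $\uE_n(h)=\uE_1(\uT^{n-1}h)$ lies in $J_{n-1}(h)$ by
Eq.~\eqref{eq:axioms}. This proves Eq.~\eqref{eq:rate}, and hence the
convergence. The conditions~\eqref{eq:axioms} pass to point-wise limits, so
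$\uE_\infty$ is an upper expectation. It is invariant because
$J_n(\uT h)=J_{n+1}(h)$. Conversely, if $\uE\circ\uT=\uE$, then the choice
$\uE_1=\uE$ gives $\uE_n=\uE$ for all $n$, so $\uE=\uE_\infty$.
\end{proof}

\end{document}
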